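\documentclass{siamltex}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\bi}{\mathbf{i}}

\begin{document}

\title{A Short Proof of the Support Theorem for Invariant Measures of Piecewise Deterministic Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\bigskip\textbf{Abstract. }A theorem of Bena\"{\i}m, Colonius and Lettau describes the supports of the invariant measures of randomly switched flows by invariant control sets. We give a short proof which treats discrete and continuous time together. The accompanying results on uniqueness and exponential convergence are proved as well.

\section{Introduction}

This paper gives a short, self-contained proof of the main results of Bena\"{\i}m, Colonius and Lettau \cite[Theorems 4.5, 4.7 and 4.8]{BCL}. They concern Piecewise Deterministic Markov Processes (PDMP, see Davis \cite{Davis}) which switch at random between finitely many flows. Under an accessibility assumption, every invariant measure lives on the invariant control sets of an associated control system, and every ergodic measure has exactly one of them as its support. The case of a set accessible from everywhere goes back to Bakhtin and Hurth \cite{BH12} and Bena\"{\i}m, Le Borgne, Malrieu and Zitt \cite{BBMZ}. Analogous results hold for degenerate diffusions (Kliemann \cite{Klie}) and for random maps (Ara\'{u}jo \cite{Ara}).

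The proof in \cite{BCL} combines the structure theory of control sets (cf.\ Colonius and Kliemann \cite{ColK}), approximation theorems for controls, a tube lemma, and three lemmas on hitting probabilities. It passes to continuous time through a homeomorphism between sets of invariant measures. The later work of Bena\"{\i}m and Tough \cite{BT} on the ergodic measures takes its control theoretic part from \cite{BCL}.

Our proof of the support theorem needs none of these tools. We remove from an invariant measure its restrictions to the compact invariant control sets. The remainder is invariant, so if it were nonzero, its support would contain one of the sets just removed. This is impossible when these sets have interior points. The only link needed between the process and the control system is Lemma \ref{reach}, which looks at a single jump. The mass balance behind the invariance of restrictions is standard; compare the treatment of the accessible set in Bena\"{\i}m and Hurth \cite{BH22}.

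The statements of \cite{BCL} on uniqueness and exponential convergence are quoted there from \cite{BBMZ}. We prove them too, by the route of \cite{BH12,BBMZ} from brackets to a submersion to a minorization, with two shortcuts. Krener's maximal rank argument \cite{Kre} is applied directly to the switching sequences that the process can follow. The continuous-time minorization is then deduced from the discrete-time one by adding time as a coordinate, a device familiar from control theory (cf.\ Sussmann and Jurdjevic \cite{SJ}).

Section \ref{S2} contains the two facts we need about the control system, and Section \ref{S3} relates it to the PDMP. Section \ref{S4} proves the support theorem, Theorem \ref{main}, and then the convergence theorem, Theorem \ref{conv}.

\textbf{Notation.} We write $\cl A$ for the closure of $A$, $\operatorname{int}_M A$ for its interior relative to $M$, and $\Leb$ for Lebesgue measure. Furthermore, $\R_+=[0,\infty)$ and $\mathbb{N}=\{0,1,\dots\}$. Measures are finite nonnegative Borel measures, and kernels act on them from the right. A measure is carried by $A$ if it vanishes on the complement of $A$.

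\section{Invariance and controllability}\label{S2}

In this section we identify the compact invariant control sets with the minimal sets of the flows.

Let $E=\{0,\dots,m\}$, and let $F^i$, $i\in E$, be bounded $C^\infty$ vector fields on $\R^d$ with flows $\Phi^i_t$. Fix a nonvoid compact set $M\subset\R^d$ with $\Phi^i_t(M)\subset M$ for all $i\in E$ and $t\ge0$. The associated control system is
\begin{equation}\label{CS}
\dot x=\sum_{i\in E}v_i(t)F^i(x),\qquad v_i(t)\ge0,\quad\sum_{i\in E}v_i(t)=1,
\end{equation}
with measurable controls $v$. Its solutions are denoted by $\varphi(t,x,v)$, and $\mathcal{O}^+(x)$ is the set of all points $\varphi(t,x,v)$ with $t\geq0$. A set $N$ is \emph{positively invariant} if $\mathcal{O}^+(x)\subset N$ for all $x\in N$. By a classical argument (cf.\ Bony \cite{Bony}), it suffices to test this on the flows.

\begin{lemma}\label{flows}
A compact set $N$ with $\Phi^i_s(N)\subset N$ for all $i\in E$ and $s\ge0$ is positively invariant.
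\end{lemma}

\begin{proof}
Let $x\in N$, $y(t)=\varphi(t,x,v)$ and $g(t)=\operatorname{dist}(y(t),N)^2$ on a bounded interval $[0,T]$. The function $g$ is Lipschitz. Fix $t\in(0,T)$ at which $g'$ exists and $y$ satisfies (\ref{CS}), and let $p\in N$ be a point nearest to $y=y(t)$. Since $g\le|y(\cdot)-p|^2$ with equality at $t$, we have $g'(t)=2\langle y-p,\dot y\rangle$. Since $\Phi^i_s(p)\in N$ is no closer to $y$ than $p$, we have $\langle y-p,F^i(p)\rangle\le0$. Hence
\[
g'(t)\le2\sum_{i}v_i(t)\langle y-p,F^i(y)-F^i(p)\rangle\le2Lg(t),
\]
where $L$ is a Lipschitz constant of the $F^i$ on $N\cup y([0,T])$. As $g(0)=0$, Gronwall's lemma gives $g=0$.
\end{proof}

\begin{definition}
A control set is a nonvoid set $D\subset\R^d$ which is maximal with the following property: for each $x\in D$, some trajectory from $x$ stays in $D$ for all $t\geq0$, and $D\subset\cl\mathcal{O}^+(x)$. It is an invariant control set if $\cl D=\cl\mathcal{O}^+(x)$ for all $x\in D$.
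\end{definition}

Our accessibility assumption is
\begin{equation}\tag{H}\label{H}
\operatorname{int}_M C\ne\emptyset\quad\text{for every compact invariant control set }C\subset M.
\end{equation}
It holds if the system is locally accessible on $M$, since then $\mathcal{O}^+(x)\subset C$ has interior points for $x\in C$. It is also contained in the hypotheses of \cite[Theorem 4.5]{BCL}, which require each invariant control set to be the closure of its interior.

Call a set \emph{minimal} if it is minimal among the nonvoid compact positively invariant sets. The following facts are well known (cf.\ \cite{BCL,ColK}).

\begin{proposition}\label{minimal}
(i) The compact invariant control sets are the minimal sets. They are pairwise disjoint, and every nonvoid compact positively invariant set contains one.

(ii) Under (\ref{H}), only finitely many of them lie in $M$.
\end{proposition}

\begin{proof}
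(i) By continuous dependence on initial values, $\cl\mathcal{O}^+(x)$ is positively invariant. So a nonvoid compact set $C$ is minimal if and only if $C=\cl\mathcal{O}^+(x)$ for all $x\in C$. Such a set is a control set, because a set $D\supset C$ with the defining property lies in $\cl\mathcal{O}^+(x)=C$ for $x\in C$. This proves the first claim. Intersections preserve positive invariance, which gives disjointness and, by compactness and Zorn's lemma, the last claim.

(ii) For minimal $C\subset M$, the set of $x\in M$ such that $\mathcal{O}^+(x)$ meets $\operatorname{int}_M C$ is open in $M$ and meets no minimal set other than $C$. By (\ref{H}) and (i), applied to $\cl\mathcal{O}^+(x)$, these sets cover $M$. Take a finite subcover.
\end{proof}

\section{The Piecewise Deterministic Markov Process}\label{S3}

We use the construction of \cite{BBMZ,BCL}. Let $Q(x)=(Q(x,i,j))_{i,j\in E}$ be an irreducible aperiodic stochastic matrix depending continuously on $x\in\R^d$. Let $T_0=0$, and let $T_1<T_2<\cdots$ be the jump times of a Poisson process of intensity $\lambda>0$. The chain $\tilde Z_n=(\tilde X_n,\tilde Y_n)$ on $\R^d\times E$ moves to
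\[
\tilde X_{n+1}=\Phi^{\tilde Y_n}_{T_{n+1}-T_n}(\tilde X_n)
\]
and then draws $\tilde Y_{n+1}$ from $Q(\tilde X_{n+1},\tilde Y_n,\cdot)$. The continuous-time Markov process is
\[
Z_t=\bigl(\Phi^{\tilde Y_n}_{t-T_n}(\tilde X_n),\tilde Y_n\bigr),\qquad T_n\le t<T_{n+1}.
\]
Its paths are right continuous, and at each $T_n$ it starts afresh from $\tilde Z_n$.

Let $K_s$ be the deterministic kernel $(x,i)\mapsto(\Phi^i_s(x),i)$ and $K=\int_0^\infty\lambda e^{-\lambda s}K_s\,ds$. Regard $Q$ as the kernel sending $(x,i)$ to $(x,j)$ with probability $Q(x,i,j)$. We write $(P_t)_{t\in\T}$ for the transition semigroup of either process. Thus $P_n=(KQ)^n$ if $\T=\mathbb{N}$, while for $\T=\R_+$
\begin{equation}\label{series}
P_t=e^{-\lambda t}K_t+e^{-\lambda t}\sum_{n\ge1}\lambda^n\int_{u\in\R_+^n,\ |u|\le t}K_{u_1}Q\cdots K_{u_n}Q\,K_{t-|u|}\,du,
\end{equation}
where $|u|=u_1+\dots+u_n$. By dominated convergence, $P_t$ preserves bounded continuous functions. Hence $P_t(\cdot,V)$ is lower semicontinuous for open $V$. If $N$ is positively invariant, neither process can leave $N\times E$.

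The next lemma takes the place of the tube lemma. It holds for both processes.

\begin{lemma}\label{reach}
For every nonzero measure $\rho$ carried by $M\times E$, the set
\[
\mathcal{R}(\rho):=\cl\bigcup_{t\in\T}\supp(\rho P_t)
\]
has the form $N\times E$, where $N\subset M$ is nonvoid, compact and positively invariant.
\end{lemma}

\begin{proof}
The set $\mathcal{R}=\mathcal{R}(\rho)$ is a nonvoid closed subset of $M\times E$. Let $V$ be its complement. For $s,t\in\T$ we have $\rho P_sP_t(V)=0$, so the open set $\{P_t(\cdot,V)>0\}$ misses every $\supp(\rho P_s)$. Hence it misses $\mathcal{R}$, that is, $P_t(z,\mathcal{R})=1$ for $z\in\mathcal{R}$.

It follows that $\tilde Z_1\in\mathcal{R}$ almost surely when the process starts at $(x,i)\in\mathcal{R}$. For $\T=\R_+$ this is because the path lies in the closed set $\mathcal{R}$ at all rational times, hence by right continuity at $T_1$. Consequently, for all $s\ge0$ and $j\in E$,
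\[
Q(\Phi^i_s(x),i,j)>0\quad\text{implies}\quad(\Phi^i_s(x),j)\in\mathcal{R}.
\]
Indeed, a failure would persist on an interval of times $s$, in which $T_1$ falls with positive probability. For $s=0$, this implication and irreducibility give $\mathcal{R}=N\times E$. For general $s$, some $j$ satisfies the premise, so $\Phi^i_s(N)\subset N$. Apply Lemma \ref{flows}.
\end{proof}

\section{Supports of the invariant measures}\label{S4}

An \emph{invariant measure} is a probability measure $\mu$ carried by $M\times E$ with $\mu P_t=\mu$ for all $t\in\T$. It is \emph{ergodic} if it is an extreme point of the set of invariant measures. Since $\mathcal{R}(\mu)=\supp\mu$, Lemma \ref{reach} applies to its support.

\begin{theorem}\label{main}
The following assertions hold for $(\tilde Z_n)$ and for $(Z_t)$.

(i) Let $C\subset M$ be a compact invariant control set. If the support of an invariant measure meets $C\times E$, then it contains $C\times E$. In particular, every invariant measure carried by $C\times E$ has support $C\times E$. There is an ergodic measure with this support.

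(ii) Assume (\ref{H}), and let $C_1,\dots,C_l$ be the compact invariant control sets in $M$. Then every invariant measure $\mu$ satisfies
\[
\supp\mu=\bigcup_{r\in J}C_r\times E,\qquad\text{where }J=\{r\mid\mu(C_r\times E)>0\}.
\]
If $\mu$ is ergodic, then $\supp\mu=C_r\times E$ for a single $r$.
\end{theorem}

\begin{proof}
(i) By Lemma \ref{reach} the support is $N\times E$ with $N$ compact and positively invariant. If $N\cap C$ is nonvoid, it equals $C$ by minimality.

The commuting affine maps $\rho\mapsto\rho P_t$ act continuously on the weakly compact convex set of probability measures on $C\times E$. By the Markov--Kakutani and Krein--Milman theorems, their set of common fixed points has an extreme point. It is ergodic, since the terms of any proper convex decomposition are also carried by $C\times E$.

(ii) Let $\mu_r$ be the restriction of $\mu$ to $C_r\times E$. The measure $\mu_rP_t$ is carried by $C_r\times E$ and is at most $\mu P_t=\mu$, so it is at most $\mu_r$. The total masses agree, hence $\mu_rP_t=\mu_r$. Thus the nonnegative measure
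\[
\mu'=\mu-\mu_1-\dots-\mu_l
\]
is fixed by all $P_t$. If $\mu'\ne0$, then Lemma \ref{reach} and Proposition \ref{minimal}(i) show that $\supp\mu'$ contains some $C_r\times E$. But $\mu'$ vanishes on the nonvoid set $\operatorname{int}_M C_r\times E$, which is open in $M\times E$. This contradiction shows that $\mu=\sum_{r\in J}\mu_r$. By (i), $\supp\mu_r=C_r\times E$ for $r\in J$. After normalization these $\mu_r$ are distinct invariant measures, so for ergodic $\mu$ there is only one of them.
\end{proof}

This proves \cite[Theorems 4.5 and 4.7(i),(ii)]{BCL} and their continuous-time versions. We turn to uniqueness and convergence. Let $\mathcal{L}$ be the Lie algebra generated by the $F^i$. Let $\mathcal{L}_0$ be the smallest Lie algebra which contains all $F^i-F^0$ and is stable under brackets with every $F^i$. A Lie algebra of vector fields has \emph{full rank} at $x$ if its values at $x$ span the whole space. The set $M$ plays no role in the next lemma.

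\begin{lemma}\label{local}
Suppose that $\mathcal{L}$ has full rank at $x^*$. Then there are $n\ge1$, $j\in E$, $c>0$ and open sets $U\ni x^*$ and $W\ne\emptyset$ such that
\[
\mathbb{P}_{x,0}[\tilde X_n\in A,\ \tilde Y_n=j]\ge c\Leb(A\cap W)
\]
for all $x\in U$ and all Borel sets $A\subset\R^d$.
\end{lemma}

\begin{proof}
For a word $\bi=(i_0,\dots,i_n)$ with $i_0=0$, $n\geq1$, and for $u\in\R^n$, put $x_0=x$, $x_k=\Phi^{i_{k-1}}_{u_k}(x_{k-1})$ and
\[
\Psi_{\bi}(x,u)=x_n,\qquad h_{\bi}(x,u)=\prod_{k=1}^n\lambda e^{-\lambda u_k}Q(x_k,i_{k-1},i_k).
\]
Then $\Psi_\bi$ is smooth, $h_\bi$ is continuous, and
\begin{equation}\label{word}
\mathbb{P}_{x,0}[\tilde X_n\in A,\ \tilde Y_n=i_n]\ge\int_{\R_+^n}h_\bi(x,u)\,\mathbf{1}_A(\Psi_\bi(x,u))\,du.
\end{equation}

Call $(\bi,u)$ admissible if $u\in\R_+^n$, $h_\bi(x^*,u)>0$, and $\mathcal{L}$ has full rank at $\Psi_\bi(x^*,u)$. Such pairs exist, with $u=0$. Among admissible pairs of all lengths, choose one for which $\partial_u\Psi_\bi(x^*,u)$ has the largest rank $r$. Admissibility and the inequality $\operatorname{rank}\ge r$ are open conditions on $u\in\R_+^n$. So there is a nonvoid open set $B\subset(0,\infty)^n$ on which $(\bi,u)$ is admissible and the rank is $r$. By the constant rank theorem, after shrinking $B$, the set $\Sigma=\Psi_\bi(x^*,B)$ is an $r$-dimensional submanifold whose tangent spaces are the ranges of $\partial_u\Psi_\bi$.

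Let $u\in B$ and $y=\Psi_\bi(x^*,u)$. Since $Q(y)$ is irreducible, we can prolong $\bi$ by transitions of positive $Q(y)$-probability so that every index in $E$ is used for one of the new flows. Give all new flows the duration zero. The prolonged pair is admissible, and the range of its derivative contains $T_y\Sigma$ and every $F^i(y)$. By maximality of $r$, all $F^i$ are tangent to $\Sigma$, and then so are their brackets. Since $\mathcal{L}$ has full rank on $\Sigma$, we get $r=d$.

Fix $u^*\in B$ and split the coordinates as $u=(s,w)$, $s\in\R^d$, so that $\partial_s\Psi_\bi(x^*,u^*)$ is invertible. The map $(x,s,w)\mapsto(x,\Psi_\bi(x,s,w),w)$ is a local diffeomorphism at $(x^*,u^*)$. Its inverse has the form $(x,\sigma(x,y,w),w)$ on a small open box $U\times W\times W'$ around the image point. We may assume that on this box $(\sigma,w)\in B$ and $h_\bi(x,\sigma,w)\,|\det\partial_y\sigma|\ge c'>0$. The substitution $s=\sigma(x,y,w)$ bounds the integral in (\ref{word}) from below by $c'\Leb(W')\Leb(A\cap W)$. (If $n=d$, omit $w$ and $W'$.)
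\end{proof}

The following form of Doeblin's argument (cf.\ Meyn and Tweedie \cite{MT}) again covers both processes.

\begin{lemma}\label{doeblin}
Let $C\subset M$ be a compact invariant control set and $V\neq\emptyset$ relatively open in $C\times E$. Suppose that for some nonzero measure $\nu$ and some $a<b$ in $\T$,
\[
P_t(z,\cdot)\ge\nu\qquad\text{for all }z\in V\text{ and }t\in[a,b]\cap\T.
\]
Then exactly one invariant measure $\mu$ is carried by $C\times E$, and there are $c>1$ and $\alpha>0$ such that, for all Borel sets $A$,
\begin{equation}\label{exp}
|P_t(z,A)-\mu(A)|\le ce^{-\alpha t},\qquad z\in C\times E,\ t\in\T.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{reach} and minimality, every nonzero measure $\rho$ carried by $C\times E$ has $\mathcal{R}(\rho)=C\times E$, so $\rho P_t(V)>0$ for some $t$. Taking $\rho=\nu$ gives $\beta:=\nu P_\theta(V)>0$ for some $\theta\in\T$. Taking point masses and using compactness gives $\delta>0$ and $\tau_1,\dots,\tau_q\in\T$ such that the relatively open sets $\{P_{\tau_k}(\cdot,V)>\delta\}$ cover $C\times E$. For $z$ in the $k$th set and $t_1,\dots,t_n\in[a,b]\cap\T$,
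\[
(P_{\tau_k}P_{t_1}P_\theta P_{t_2}\cdots P_\theta P_{t_n})(z,\cdot)\ge\delta\beta^{n-1}\nu.
\]
Choose $n\geq1$ with $n(b-a)\ge\max_k\tau_k$. For each $k$ we can then arrange that $t_1+\dots+t_n=nb-\tau_k$. Thus, with $T=nb+(n-1)\theta$, we have $P_T(z,\cdot)\ge\delta\beta^{n-1}\nu$ for all $z\in C\times E$.

On $C\times E$ we may therefore write $P_T=\varepsilon\pi+(1-\varepsilon)R$, with $0<\varepsilon<1$, a probability measure $\pi$ and a Markov kernel $R$. So $P_T$ contracts the total variation distance between probability measures by the factor $1-\varepsilon$, and no $P_t$ increases it. Hence $|P_t(z,A)-\mu(A)|\le(1-\varepsilon)^{\lfloor t/T\rfloor}$ for every invariant measure $\mu$ carried by $C\times E$. This gives uniqueness and (\ref{exp}). Existence was shown in Theorem \ref{main}(i).
\end{proof}

We can now prove the remaining assertions of \cite[Theorems 4.7 and 4.8]{BCL}.

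\begin{theorem}\label{conv}
Let $C\subset M$ be a compact invariant control set and $x^*\in C$.

(i) If $\mathcal{L}$ has full rank at $x^*$, then each of the two processes has exactly one invariant measure carried by $C\times E$. It is ergodic and has support $C\times E$. The chain $(\tilde Z_n)$ satisfies (\ref{exp}).

(ii) If $\mathcal{L}_0$ has full rank at $x^*$, then $(Z_t)$ also satisfies (\ref{exp}).
\end{theorem}

\begin{proof}
(i) By Lemma \ref{local}, there is a nonzero measure $\nu_0$ with $(KQ)^n(z,\cdot)\ge\nu_0$ for $z\in U\times\{0\}$. For all large $k$, the $(0,0)$ entry of $Q(x^*)^k$ is positive. Then some word $(0,i_1,\dots,i_{k-1},0)$ has $h_\bi(x^*,0)>0$, and $\Psi_\bi(x^*,0)=x^*$. By (\ref{word}) and continuity,
\[
(KQ)^k\bigl((x^*,0),U\times\{0\}\bigr)>0.
\]
Fix two consecutive such values $k_0$ and $k_0+1$. By lower semicontinuity, both probabilities exceed some $\delta>0$ for all starting points in a relatively open neighborhood $V$ of $(x^*,0)$ in $C\times E$. So Lemma \ref{doeblin} applies to the chain, with $a=k_0+n$, $b=a+1$ and $\nu=\delta\nu_0$.

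Now let $\mu$ be an invariant measure of $(Z_t)$ carried by $C\times E$. Splitting off the last factor in (\ref{series}) gives
\[
P_t=e^{-\lambda t}K_t+\int_0^t\lambda e^{-\lambda s}P_{t-s}QK_s\,ds.
\]
Applying $\mu$ and letting $t\to\infty$, we obtain $\mu=\mu QK$ (cf.\ \cite[Proposition 2.4]{BBMZ}). Hence $\mu Q$ is the unique invariant measure of $KQ$ on $C\times E$, and it determines $\mu$. Existence, ergodicity and the support are given by Theorem \ref{main}(i).

(ii) Consider the vector fields $(F^i,1)$ on $\R^{d}\times\R$, with the same matrices $Q(x)$. If the last coordinate starts at zero, their chain is $((\tilde X_n,T_n),\tilde Y_n)$. Their Lie algebra contains $(F^0,1)$ and all $(F^i-F^0,0)$. Since
\[
[(F^i,1),(G,0)]=([F^i,G],0)
\]
for every vector field $G$ on $\R^d$, it contains $\mathcal{L}_0\times\{0\}$. So it has full rank at $(x^*,0)$. Apply Lemma \ref{local} to this system and shrink the set $W$ to a box. We obtain $n$, an open set $U\ni x^*$, numbers $0\le a<b$ and a nonzero measure $\nu_0$ on $\R^d\times E$ such that, from every $z\in U\times\{0\}$, the law of $(\tilde Z_n,T_n)$ dominates $\nu_0\otimes\Leb|_{(a,b)}$.

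Put $\eta=(b-a)/2$. Restarting the process at $T_n$, we find for $z\in U\times\{0\}$ and $t\in[b,b+\eta]$ that
\[
P_t(z,\cdot)\ge\int_a^b\nu_0P_{t-s}\,ds=\int_{t-b}^{t-a}\nu_0P_r\,dr\ge\int_\eta^{2\eta}\nu_0P_r\,dr=:\nu.
\]
Lemma \ref{doeblin}, with $V=(U\cap C)\times\{0\}$ and the interval $[b,b+\eta]$, completes the proof.
\end{proof}

\end{document}
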